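# A short proof of the semiclassical limit of gravitational Hartree free energy minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Hong and Seok proved that free energy minimizers of the gravitational Hartree equation converge to minimizers of the Vlasov–Poisson free energy as $\hbar\to0$. We derive their full theorem from three elementary lemmas and a scaling argument. The key is a pointwise bound on the density, which controls the potential uniformly in $\hbar$ and also shows that the limit is nonzero. The proof uses neither Weyl's law, nor Lieb–Thirring inequalities, nor the Guo–Rein compactness theorem. It also gives the rate $O(\hbar)$ for the free energy and a larger Hölder range for the potentials.

## 1. Introduction

### Setting

Fix $M>0$ and a function $\beta:[0,\infty)\to[0,\infty)$ such that:

- **(A1)** $\beta$ is $C^1$ and strictly convex, and $\beta(0)=\beta'(0)=0$;
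- **(A2)** $\beta(s)\ge C_1s^{m_1}$ for large $s$, where $C_1>0$ and $m_1>5/3$;
- **(A3)** $\beta(s)\le C_2s^{m_2}$ for small $s$, where $m_2>5/3$;
- **(A4)** $s\beta'(s)\le3\beta(s)$ for all $s>0$.

Put $\tilde\beta=(\beta')^{-1}$ on $[0,\infty)$ and $\tilde\beta=0$ on $(-\infty,0)$. For functions on $\mathbb R^3$ write
$$\Phi\rho=|x|^{-1}*\rho,\qquad D(\rho)=\tfrac12\int\rho\,\Phi\rho,\qquad T=-\tfrac{\hbar^2}2\Delta .$$

A classical state is a function $f\ge0$ of $z=(q,p)\in\mathbb R^6$. A quantum state is a trace-class operator $\gamma\ge0$ on $L^2(\mathbb R^3)$. Their densities, kinetic energies and Casimir functionals are
$$\rho_f=\int f\,dp,\qquad K(f)=\int\tfrac{|p|^2}2f\,dz,\qquad S(f)=\int\beta(f)\,dz,$$
$$\rho_\gamma(x)=(2\pi\hbar)^3\gamma(x,x),\qquad K(\gamma)=(2\pi\hbar)^3\operatorname{Tr}(T\gamma),\qquad S(\gamma)=(2\pi\hbar)^3\operatorname{Tr}\beta(\gamma).$$
In both cases the mass is $\int\rho$ and the free energy is
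$$J=K+S-D(\rho).$$
A state is *admissible* if it has mass $M$ and these three terms are finite. Let $J_{\min}$ and $J^\hbar_{\min}$ be the infima of $J$ over admissible classical and quantum states, respectively.

Let $G(x)=(\pi\hbar)^{-3/2}e^{-|x|^2/\hbar}$ and $\varphi_z(x)=G(x-q)^{1/2}e^{ip\cdot x/\hbar}$. The Toeplitz quantization and the Husimi transform (the Gaussian smoothing of the Wigner transform) are
$$\operatorname{Op}_\hbar[f]=(2\pi\hbar)^{-3}\int f(z)\,|\varphi_z\rangle\langle\varphi_z|\,dz,\qquad \tilde W_\hbar[\gamma](z)=\langle\varphi_z,\gamma\varphi_z\rangle .$$
For an operator, $\|\cdot\|$ denotes the operator norm.

**Theorem.** *Assume (A1)–(A4).*

**(i)** *For all small $\hbar>0$ the infimum $J^\hbar_{\min}$ is attained. Every minimizer has the form $Q_\hbar=\tilde\beta(U_\hbar-\mu_\hbar-T)$, with $U_\hbar=\Phi\rho_{Q_\hbar}$ and $\mu_\hbar>0$.*

**(ii)** *We have $-\infty<J_{\min}<0$ and $J^\hbar_{\min}=J_{\min}+O(\hbar)$.*

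**(iii)** *Let $\hbar_n\to0$ and let $Q_{\hbar_n}$ be any minimizers. There are a subsequence, points $x_n\in\mathbb R^3$, and a classical minimizer*
$$Q=\tilde\beta\big(U(q)-\mu-\tfrac{|p|^2}2\big),\qquad U=\Phi\rho_Q,\qquad\mu>0,$$
*such that $\mu_{\hbar_n}\to\mu$ and the potentials $U_n=U_{\hbar_n}(\cdot-x_n)$ satisfy*
$$\|\nabla(U_n-U)\|_{L^2(\mathbb R^3)}+\|U_n-U\|_{C^{0,\alpha}(\mathbb R^3)}\to0\qquad\text{for all }0\le\alpha<1 .$$

**(iv)** *Let $Q_n$ be the corresponding translate of $Q_{\hbar_n}$, with kernel $Q_{\hbar_n}(x-x_n,y-x_n)$. Then*
$$\|\tilde W_{\hbar_n}[Q_n]-Q\|_{L^\infty(\mathbb R^6)}+\|Q_n-\operatorname{Op}_{\hbar_n}[Q]\|\to0 .$$

### Previous results

Guo and Rein [GR, R] constructed the classical minimizers and proved that minimizing sequences are compact up to translations. Aki, Dolbeault and Sparber treated the quantum problem at fixed $\hbar$.

**Existence criterion** ([ADS, Theorem 1.1(i), Propositions 2.3(ii) and 2.4, Lemma 2.5]). *Assume (A1) and (A4), and fix $\hbar>0$. If $J^\hbar_{\min}<0$, then a minimizer exists, and every minimizer $\gamma$ satisfies $\gamma=\tilde\beta(\Phi\rho_\gamma-\mu-T)$ for some $\mu>0$.*

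A dilation of $\mathbb R^3$ turns our functional into a positive multiple of the one in [ADS], at a suitable mass and temperature. The criterion contains no information about $\hbar\to0$. It is the only result we quote beyond textbook analysis, and the original proof uses it in the same way.

The Theorem is the main result of Choi, Hong and Seok [CHS], who state it without a rate in (ii) and for $\alpha<1/5$ in (iii). Theirs is the only earlier proof known to me.

### What is new

The main contribution is the proof. The table compares it with [CHS].

| Task | Proof in [CHS] | Proof here |
|---|---|---|
| Comparing the minima | Weyl's law for long-range potentials, a Cwikel–Lieb–Rozenblum bound, a profile decomposition, a second Weyl law for profiles | Jensen's inequality (Lemma 1) |
| Uniform bounds | Iterated Lieb–Thirring inequalities, elliptic regularity | One pointwise estimate (Lemma 2) |
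| Operator norm limit | A resolvent estimate and a product formula for Toeplitz operators | An intertwining identity (Lemma 3) |
| Positivity of $\lim\mu_{\hbar_n}$ | Pohozaev identities | Finiteness of the limiting mass |
| Compactness | The Guo–Rein theorem | Arzelà–Ascoli and one scaling |

The rate in (ii), the range $\alpha<1$ in (iii), and a uniform $L^\infty$ bound on the quantum densities are by-products. The existence of a classical minimizer is proved along the way.

Several ingredients are classical. Lemma 1 is the coherent-state method of Berezin and Lieb [B, L]; see [LY, LMT, DS] for its use in other mean-field problems. Bounding a spectral projector through a Sobolev inequality on its range is an old device; see [A]. The passage from resolvents to continuous functions by polynomial approximation is taken from [CHS]. Step 4 of Section 3 uses Lions's strict subadditivity argument [Li], with a splitting in the spirit of Brezis and Lieb [BL].

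### Two elementary facts

Constants $C,c>0$ never depend on $\hbar$.

For $t>0$ and $s=\tilde\beta(t)$, convexity gives $\beta(s)/s\le t\le\beta(2s)/s$. So (A2) and (A3) imply
$$\tilde\beta(t)=o(t^{3/2})\ \text{ as }t\to\infty,\qquad\tilde\beta(t)\ge t^{3/2}\ \text{ for small }t\ge0.\tag{1}$$

For $\sigma\in L^1\cap L^\infty(\mathbb R^3)$, splitting the convolution at $|x-y|=R$ and optimizing in $R$ gives
$$\|\Phi\sigma\|_\infty\le C\|\sigma\|_1^{2/3}\|\sigma\|_\infty^{1/3},\qquad\|\nabla\Phi\sigma\|_\infty\le C\|\sigma\|_1^{1/3}\|\sigma\|_\infty^{2/3}.\tag{2}$$
In particular, $\Phi\sigma$ is the uniform limit of $\Phi(\sigma1_{|x|<R})$ as $R\to\infty$. It is therefore continuous and vanishes at infinity.

## 2. Three lemmas

Let $\hat\psi(p)=(2\pi\hbar)^{-3/2}\int e^{-ip\cdot x/\hbar}\psi(x)\,dx$ and $w_q=G(\cdot-q)^{1/2}$. Define
$$B\psi(q,p)=(2\pi\hbar)^{-3/2}\langle\varphi_z,\psi\rangle=\widehat{w_q\psi}(p).$$
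We have $\hat\varphi_z(\xi)=G(\xi-p)^{1/2}e^{-i(\xi-p)\cdot q/\hbar}$, and Plancherel's theorem gives
$$\int|B\psi|^2\,dp=G*|\psi|^2,\qquad\int|B\psi|^2\,dq=G*|\hat\psi|^2.\tag{3}$$
Thus $B:L^2(\mathbb R^3)\to L^2(\mathbb R^6)$ is an isometry. For bounded $f$ we have $\operatorname{Op}_\hbar[f]=B^*fB$. Note also that $\int|x|^2G=3\hbar/2$.

**Lemma 1 (comparison).** *The maps $\operatorname{Op}_\hbar$ and $\tilde W_\hbar$ send admissible states to admissible states. Each replaces the density $\rho$ by $G*\rho$, raises $K$ by $\frac34M\hbar$, and does not increase $S$. Hence each raises $J$ by at most*
$$\varepsilon_\hbar(\rho)=\tfrac34M\hbar+D(\rho)-D(G*\rho).$$
*For fixed $\rho$ we have $\varepsilon_\hbar(\rho)\to0$ as $\hbar\to0$. Moreover, $\varepsilon_\hbar(\rho)\le M\hbar\,(\frac34+\pi\|\rho\|_\infty)$.*

*Proof.* Both maps convolve the position density and the momentum density with $G$. For $\operatorname{Op}_\hbar$ this follows from the formulas for $\varphi_z$ and $\hat\varphi_z$, and for $\tilde W_\hbar$ it follows from (3). This proves the claims about the mass, $\rho$ and $K$.

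Let $(u_j)$ be an orthonormal eigenbasis of a quantum state $\gamma$, with eigenvalues $\lambda_j$. The weights $\omega_j(z)=|\langle\varphi_z,u_j\rangle|^2$ satisfy
$$\sum_j\omega_j(z)=1,\qquad\int\omega_j\,dz=(2\pi\hbar)^3 .$$
If $f=\tilde W_\hbar[\gamma]=\sum_j\lambda_j\omega_j$, Jensen's inequality gives $\beta(f)\le\sum_j\beta(\lambda_j)\omega_j$. Integrating yields $S(f)\le S(\gamma)$.

If instead $\gamma=\operatorname{Op}_\hbar[f]$, then $\lambda_j=(2\pi\hbar)^{-3}\int f\omega_j$. Jensen's inequality gives $(2\pi\hbar)^3\beta(\lambda_j)\le\int\beta(f)\omega_j$, and summing yields $S(\gamma)\le S(f)$.

Finally, with $\mathcal F$ the usual unitary Fourier transform, $D(\rho)=2\pi\int|k|^{-2}|\mathcal F\rho|^2dk$. Therefore
$$0\le D(\rho)-D(G*\rho)=2\pi\int\frac{1-e^{-\hbar|k|^2/2}}{|k|^2}\,|\mathcal F\rho|^2\,dk .$$
This tends to $0$ by dominated convergence, and it is at most $\pi\hbar\|\rho\|_2^2\le\pi\hbar M\|\rho\|_\infty$. ∎

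**Lemma 2 (uniform bounds).** *Let $\gamma$ be an admissible quantum state with $\gamma=\tilde\beta(U-\mu-T)$, where $U=\Phi\rho_\gamma$ and $\mu\ge0$. Put $A=\|U\|_\infty$. Then, with $C$ depending only on $M$ and $\beta$,*
$$A^{3/2}\le C\,\tilde\beta(A-\mu),\tag{4}$$
$$\mu+\|\rho_\gamma\|_\infty+\|U\|_\infty+\|\nabla U\|_\infty\le C.\tag{5}$$

*Proof.* We have $A>0$ since $M>0$, and $A<\infty$ by Hardy's inequality since $K(\gamma)<\infty$. So $T-U$ is self-adjoint on $H^2(\mathbb R^3)$ and bounded below by $-A$. Let $X\subset H^2(\mathbb R^3)$ be its spectral subspace for $[-A,0]$. For $\psi\in X$,
$$\|(T+A)\psi\|_2\le\|(T-U+A)\psi\|_2+\|U\psi\|_2\le2A\|\psi\|_2 .$$
By Fourier inversion and the Cauchy–Schwarz inequality, for every $x$,
$$(2\pi\hbar)^3|\psi(x)|^2\le\|\hat\psi\|_1^2\le\|(T+A)\psi\|_2^2\int\frac{dp}{(|p|^2/2+A)^2}\le CA^{3/2}\|\psi\|_2^2 .$$

Given orthonormal $u_1,\dots,u_N\in X$ and a point $x$, take $\psi=\sum_j\overline{u_j(x)}\,u_j$. Then $\psi(x)=\|\psi\|_2^2=\sum_j|u_j(x)|^2$, so
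$$(2\pi\hbar)^3\sum_{j=1}^N|u_j(x)|^2\le CA^{3/2}.$$
Since $\mu\ge0$, the range of $\gamma$ lies in $X$. The eigenvalues of $\gamma$ are at most $\tilde\beta(A-\mu)$. Hence
$$\|\rho_\gamma\|_\infty\le CA^{3/2}\,\tilde\beta(A-\mu).\tag{6}$$

By (2), $A^3\le CM^2\|\rho_\gamma\|_\infty$, which with (6) proves (4). Inequality (4) forces $\mu<A$ and $A^{3/2}\le C\tilde\beta(A)$. By (1), the latter gives $A\le C$. The remaining bounds follow from (6) and (2). ∎

**Lemma 3 (functional calculus).** *Fix $L>0$. Let $V:\mathbb R^3\to[-L,L]$ be $L$-Lipschitz, and put $H=T+V$ and $E(q,p)=|p|^2/2+V(q)$. Then, as $\hbar\to0$ and uniformly in $V$,*
$$\big\|\tilde\beta(-H)-\operatorname{Op}_\hbar[\tilde\beta(-E)]\big\|\to0,\qquad\big\|\tilde W_\hbar[\tilde\beta(-H)]-\tilde\beta(-E)\big\|_\infty\to0 .$$

*Proof.* We show that $B$ almost intertwines $H$ with multiplication by $E$. Let $P_j=-i\hbar\partial_j$, and set
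$$\Gamma_0=V(q)B-BV,\qquad\Gamma_j=p_jB-BP_j\quad(j=1,2,3).$$
Then $\Gamma_j\psi(q,p)=\widehat{m_jw_q\psi}(p)$, where $m_0=V(q)-V(x)$ and, by the product rule, $m_j=i(x_j-q_j)$ for $j\ge1$. In all four cases $|m_j|\le\ell|x-q|$ with $\ell=L+1$. Plancherel's theorem gives $\|\Gamma_j\|\le\ell\sqrt{3\hbar/2}$. On $H^2(\mathbb R^3)$ we have the identity
$$EB-BH=\Gamma_0+\tfrac12\sum_{j=1}^3\,(p_j\Gamma_j+\Gamma_jP_j).$$

Let $R=(H+\ell)^{-1}$ and $r=(E+\ell)^{-1}$. Since $H+\ell\ge T+1$, we have $0\le R\le1$ and $\|P_jR\|\le\sqrt2$. Likewise $0\le r\le1$ and $|p_j|\,r\le\sqrt2$. Therefore
$$\|BR-rB\|=\|r\,(EB-BH)\,R\|\le C\sqrt\hbar ,$$
with $C$ depending only on $L$. Telescoping gives $\|BR^k-r^kB\|\le Ck\sqrt\hbar$.

By the Weierstrass approximation theorem, $\|BF(R)-F(r)B\|\to0$ uniformly in $V$, for every $F\in C([0,1])$. Take $F(s)=\tilde\beta(\ell-1/s)$ with $F(0)=0$, and multiply on the left by $B^*$. This proves the first limit.

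Put $g=\tilde\beta(-E)$. Clearly $\|\tilde W_\hbar[Y]\|_\infty\le\|Y\|$ for every bounded operator $Y$. So for the second limit it suffices to show that $\tilde W_\hbar[\operatorname{Op}_\hbar[g]]\to g$ uniformly. Since $|\langle\varphi_z,\varphi_{z'}\rangle|^2=e^{-|z-z'|^2/(2\hbar)}$,
$$\tilde W_\hbar[\operatorname{Op}_\hbar[g]](z)=(2\pi\hbar)^{-3}\int e^{-|z-z'|^2/(2\hbar)}g(z')\,dz'.$$
The kernel is an approximate identity. The functions $g$ vanish for $|p|^2\ge2L$, so they are uniformly bounded and uniformly equicontinuous as $V$ varies. The claim follows. ∎

## 3. Proof of the Theorem

### Step 1. Existence of quantum minimizers

Choose a bounded, compactly supported $f\ge0$ of mass $M$ with $K(f)<D(\rho_f)$. This is possible by fixing $\rho_f$ and concentrating $f$ near $p=0$. The function $f_\delta(q,p)=\delta^3f(\delta^2q,p/\delta)$ has mass $M$. By (A3),
$$J(f_\delta)\le\delta^2\big(K(f)-D(\rho_f)\big)+C\delta^{3(m_2-1)},$$
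which is negative for small $\delta$ because $3(m_2-1)>2$. Thus $J_{\min}<0$.

Applying Lemma 1 to each admissible classical state, we get
$$\limsup_{\hbar\to0}J^\hbar_{\min}\le J_{\min}<0.\tag{7}$$
The existence criterion now gives (i), and Lemma 2 applies to every minimizer $Q_\hbar$.

### Step 2. Convergence of the minima

Let $f_\hbar=\tilde W_\hbar[Q_\hbar]$. By Lemma 1 and (5),
$$J_{\min}\le J(f_\hbar)\le J^\hbar_{\min}+C\hbar.\tag{8}$$
Since $J^\hbar_{\min}<0$ and $S\ge0$, we also have
$$K(Q_\hbar)+|J^\hbar_{\min}|\le D(\rho_{Q_\hbar})\le\tfrac M2\|U_\hbar\|_\infty\le C .$$
With (7), these inequalities show that $J_{\min}$ is finite and $J^\hbar_{\min}\to J_{\min}$. They also show that, as $\hbar\to0$,
$$J(f_\hbar)\to J_{\min},\qquad K(f_\hbar)\le C,\qquad\|U_\hbar\|_\infty\ge c.\tag{9}$$

### Step 3. A nonzero local limit

Let $\hbar_n\to0$ and write $\mu_n=\mu_{\hbar_n}$. The potential $U_{\hbar_n}$ is positive and continuous, and it vanishes at infinity. So we can choose $x_n$ such that $U_n=U_{\hbar_n}(\cdot-x_n)$ attains its maximum at $0$. The translate $Q_n=\tilde\beta(U_n-\mu_n-T)$ is again a minimizer. Put
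$$f_n=\tilde W_{\hbar_n}[Q_n],\qquad g_n=\tilde\beta\big(U_n(q)-\mu_n-\tfrac{|p|^2}2\big).$$
By (5), Lemma 3 applies to $V=\mu_n-U_n$ and gives
$$\|Q_n-\operatorname{Op}_{\hbar_n}[g_n]\|+\|f_n-g_n\|_\infty\to0.\tag{10}$$

By (5) and the Arzelà–Ascoli theorem, along a subsequence $\mu_n\to\mu\ge0$ and $U_n\to U$ locally uniformly, with $U$ bounded and Lipschitz. Define
$$Q=\tilde\beta\big(U(q)-\mu-\tfrac{|p|^2}2\big).$$
Then $g_n\to Q$ locally uniformly, and by (10) so does $f_n$. By (4) and (9),
$$g_n(0,0)=\tilde\beta(\|U_n\|_\infty-\mu_n)\ge C^{-1}\|U_n\|_\infty^{3/2}\ge c .$$
Hence the continuous function $Q$ is not zero. By Fatou's lemma its mass is $\theta M$ for some $\theta\in(0,1]$.

The function $Q$ is bounded and vanishes for $|p|^2\ge2\|U\|_\infty$. Therefore $\rho_Q\in L^1\cap L^\infty$, and $K(Q)$, $S(Q)$ and $D(\rho_Q)$ are finite.

### Step 4. The limit has full mass and is a minimizer

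Let $g$ be a classical state of mass $tM$, $0<t\le1$, with $K$, $S$ and $D$ finite. Then $g(t^{1/3}q,p)$ is admissible, and its free energy is $t^{-1}(K(g)+S(g))-t^{-5/3}D(\rho_g)$. Hence
$$J(g)\ge tJ_{\min}+(t^{-2/3}-1)D(\rho_g)\ge tJ_{\min}.\tag{11}$$
The bound $J(g)\ge tJ_{\min}$ also holds for $t=0$.

Split $f_n=a_n+b_n$, where $a_n=\min(f_n,Q)$ and $b_n=(f_n-Q)_+$. By dominated convergence, $a_n\to Q$ in $L^1$ and $J(a_n)\to J(Q)$. Thus the mass of $b_n$ tends to $(1-\theta)M$, while $b_n\to0$ locally uniformly.

Convexity and $\beta(0)=0$ give $\beta(a_n+b_n)\ge\beta(a_n)+\beta(b_n)$. Expanding $D$ and using $a_n\le Q$, we obtain
$$J(f_n)\ge J(a_n)+J(b_n)-\int(\Phi\rho_Q)(q)\,b_n(z)\,dz.\tag{12}$$
For any $R>0$, the last integral is at most
$$M\sup_{|q|>R}\Phi\rho_Q+\|\Phi\rho_Q\|_\infty\Big(\frac{2K(f_n)}{R^2}+\int_{|q|,|p|\le R}b_n\,dz\Big).$$
Letting $n\to\infty$ and then $R\to\infty$, and using (9), we see that it tends to $0$.

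Now pass to the limit in (12), using (9) on the left and applying (11) to $b_n$ and to $Q$:
$$J_{\min}\ge J(Q)+(1-\theta)J_{\min}\ge J_{\min}+(\theta^{-2/3}-1)D(\rho_Q).$$
Since $D(\rho_Q)>0$, this forces $\theta=1$ and $J(Q)=J_{\min}$. So $Q$ is a classical minimizer. The mass of $b_n$ tends to $0$, so $f_n\to Q$ in $L^1(\mathbb R^6)$.

Since $\rho_Q$ is bounded, Lemma 1 applied to $Q$ gives $J^\hbar_{\min}\le J_{\min}+C\hbar$ for all $\hbar$. Together with (8), this proves (ii).

### Step 5. Convergence of the potentials and states

The densities $\rho_{f_n}=G*\rho_{Q_n}$ are bounded in $L^\infty$ and converge to $\rho_Q$ in $L^1$. By (2), $G*U_n=\Phi\rho_{f_n}\to\Phi\rho_Q$ uniformly. The Lipschitz bound in (5) gives $\|G*U_n-U_n\|_\infty\le C\sqrt{\hbar_n}$. Therefore
$$U=\Phi\rho_Q,\qquad\|U_n-U\|_\infty\to0 .$$

The functions $U_n-U$ are uniformly bounded and uniformly Lipschitz. So for $0\le\alpha<1$,
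$$\|U_n-U\|_{C^{0,\alpha}}\le C\|U_n-U\|_\infty^{1-\alpha}\to0 .$$
By Poisson's equation,
$$\|\nabla(U_n-U)\|_2^2=4\pi\int(U_n-U)(\rho_{Q_n}-\rho_Q)\le8\pi M\|U_n-U\|_\infty\to0 .$$

To finish (iii), we must exclude $\mu=0$. For large $|q|$, the potential $U(q)$ is small and at least $c/|q|$. If $\mu=0$, then (1) gives, for such $q$,
$$\rho_Q(q)\ge\int_{|p|^2\le U(q)}\tilde\beta\big(U(q)/2\big)\,dp\ge c\,U(q)^3\ge c\,|q|^{-3}.$$
This contradicts $\rho_Q\in L^1$. Hence $\mu>0$, and (iii) is proved.

Finally, $\tilde\beta$ is uniformly continuous on every half-line $(-\infty,C]$, so $\|g_n-Q\|_\infty\to0$. Since $B$ is an isometry, $\|\operatorname{Op}_{\hbar_n}[g_n-Q]\|\le\|g_n-Q\|_\infty$. We may therefore replace $g_n$ by $Q$ in (10), which is (iv). ∎
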